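\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{openquestion}{Open question}
\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}

\title{One Query Suffices: The Boundary of the Structural Theorem\\ for Proofs of Proximity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The structural theorem of Dall'Agnol, Gur and Lachish (SODA 2021) shows that a property that can be verified with a short non-interactive proof and a constant number of queries can also be tested with sublinearly many queries. We show that this fails completely once the verifier may speak first. There is an explicit property of $n$-bit strings that requires $\Omega(n)$ queries to test, even quantumly, and yet has a two-message public-coin proof of proximity in which $O(\log n)$ bits are exchanged and the verifier reads \emph{one} bit of the input. All three parameters are optimal up to constant factors.

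We also obtain the following.
\begin{itemize}
\item Every non-interactive proof of proximity for this property, with proof length $p$ and $q$ queries, has $(p+1)q=\Omega(n)$. This improves quadratically on the separation between AM and MA proofs of proximity of Gur, Liu and Rothblum (ICALP 2018).
\item A two-message proof of \emph{any} length, whose verifier makes $q$ queries and tosses no coins after reading it, can be replaced by a tester with $q^{O(q)}$ queries.
\item Short public-coin proofs with a constant number of queries imply sublinear testers if and only if their order of moves avoids the pattern Arthur--Merlin--Arthur.
\end{itemize}
The proofs rely on locally computable extractors and on spread families of sets.
\end{abstract}

\section{Introduction}

A property tester \cite{RS96,GGR98} reads a few bits of its input and decides whether the input has a property or is far from having it. In a \emph{proof of proximity} \cite{EKR04,RVW13,GR18}, it is assisted by a prover who sees the whole input but cannot be trusted. The basic question about these proof systems is how much easier verifying can be than testing.

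For non-interactive proofs with a constant number $q$ of queries, the answer is well understood. Gur and Rothblum \cite{GR18} gave a property that has a proof of logarithmic length but needs $n^{1-1/\Omega(q)}$ queries to test. Dall'Agnol, Gur and Lachish \cite{DGL21} showed that no such property needs linearly many. Building on \cite{FLV15,GL21}, they proved that every constant-query local algorithm whose output is stable under small perturbations can be simulated from $n^{1-\Omega(1)}$ random samples, and they asked how far their framework extends.

Interactive verifiers are a natural next case. They are local, and they are stable in the same sense, since a small perturbation of an input that is far from the property is still far from it. This paper determines exactly which public-coin proof systems obey a structural theorem.

\subsection{The order of moves}

A public-coin proof of proximity is a game between a verifier, Arthur, and a prover, Merlin. In a move $\mathsf A$, Arthur tosses coins and announces them. In a move $\mathsf M$, Merlin sends a message. After the last move, Arthur runs a deterministic check that makes at most $q$ queries to the input.

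The order $\mathsf{MA}$ gives the non-interactive proofs of \cite{GR18}, known as MAPs. The order $\mathsf{AM}$ gives the proofs of Gur, Liu and Rothblum \cite{GLR18}, in which Merlin sees all of Arthur's coins. In the order $\mathsf{AMA}$ there are still only two messages, but Arthur may toss more coins when choosing his queries.

\subsection{Main result}

\begin{introtheorem}[Theorem~\ref{thm:main}, informally stated]\label{thm:1}
There is a property $\Pi\subseteq\bits^n$, decidable in polynomial time, such that:
\begin{enumerate}
\item $\Pi$ has an $\mathsf{AMA}$ proof with $O(\log n)$ communication and a single query. Inputs in $\Pi$ are always accepted, and inputs that are $\eps$-far from $\Pi$ are rejected with probability at least $\eps$.
\item Every tester for $\Pi$, classical or quantum, makes $\Omega(n)$ queries.
\item Every MAP for $\Pi$ with proof length $p$ and $q$ queries has $(p+1)q=\Omega(n)$.
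\end{enumerate}
\end{introtheorem}

Repeating the proof $O(1/\eps)$ times in parallel gives the usual error of $1/3$. The communication cannot be reduced by more than a constant factor, because an $\mathsf{AMA}$ proof of length $p$ yields a tester with $O(2^p(p+1)q)$ queries (Claim~\ref{clm:emulate}).

\paragraph{Earlier separations.}
The closest result is that of \cite{GLR18}. They showed that being a permutation has an $\mathsf{AM}$ proof in which Arthur sees $O(\log n)$ bits in total, whereas MAPs for it have $p+q=\tilde\Omega(n^{1/4})$. Sherstov and Thaler \cite{ST19} extended the lower bound to quantum proofs. Permutations can be tested with $\tilde O(\sqrt n)$ queries. Our property also has an $\mathsf{AM}$ proof in which Arthur sees $O(\log n)$ bits, and it raises these two bounds to $\Omega(\sqrt n)$ for MAPs and $\Omega(n)$ for testers.

Fischer, Goldhirsh and Lachish \cite{FGL14} proved a tradeoff of the form $pq=\Omega(n)$ for linear codes of large dual distance, without a short interactive proof for those codes. Asymptotically good relaxed locally decodable codes \cite{KM24,CY24} have short proofs for linearly hard statements, but use polylogarithmically many queries. Constant-query PCPs of proximity exist for linearly hard properties \cite{BFLR20}, but their proofs are longer than the input. To the best of our knowledge, no linearly hard property was known to be verifiable with $O(1)$ queries and $n^{o(1)}$ communication.

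\subsection{Structural theorems for the remaining orders}

In the two-message proof of Theorem~\ref{thm:1}, the coins that Arthur tosses last are essential. Without them, a constant-query verifier gains nothing from the prover.

\begin{introtheorem}[Theorem~\ref{thm:am}, informally stated]\label{thm:2}
A property with a $q$-query $\mathsf{AM}$ proof of $\eps$-proximity, of any length, has a $2\eps$-tester with $(q/\eps)^{O(q)}$ queries.
\end{introtheorem}

The dependence on $q$ must be exponential, because our property has an $\mathsf{AM}$ proof with $O(\log n)$ queries. Combining both theorems with \cite{DGL21} settles every order of moves.

\begin{introtheorem}[Theorem~\ref{thm:dich}, informally stated]\label{thm:3}
If an order of moves does not contain $\mathsf{AMA}$ as a subsequence, then every property with a constant-query proof of that order and length $p$ is testable from $(p+1)\,n^{1-\Omega(1)}$ samples. If it does, then some property with such a proof of length $O(\log n)$ needs $\Omega(n)$ queries.
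\end{introtheorem}

\subsection{Discussion and open questions}

Our results concern only the verification side of \cite{DGL21}. They do not advance the central coding problems of the area, namely the length of locally decodable codes and of their relaxed variants; see \cite{BPP26,GGS26} for recent progress on those. The separating property is also designed for the purpose.

\begin{openquestion}
Does a natural property, say of graphs, exhibit the separation of Theorem~\ref{thm:1}?
\end{openquestion}

Improving the MAP bound for our property to $p+q=\Omega(n)$ would imply a new circuit lower bound, by an argument like that of \cite{CK19}. Indeed, suppose that Merlin's answers to all challenges could be computed by a circuit of linear size and logarithmic depth. By Valiant's depth reduction \cite{Val77}, a proof of length $O(n/\log\log n)$ would then let Arthur compute any one answer with $n^{0.1}$ queries, and check it. The quantum analogue of the present bound faces no such obstacle.

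\begin{openquestion}
Does $(p+1)q=\Omega(n)$ hold also for quantum proofs and quantum verifiers?
\end{openquestion}

\begin{openquestion}
For constant $\eps$, is the right bound in Theorem~\ref{thm:2} $2^{\Theta(q)}$ or $q^{\Theta(q)}$?
\end{openquestion}

\subsection*{Organisation}
Section~\ref{sec:overview} sketches the proofs and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:property} defines the property and its proof system. Section~\ref{sec:lemmas} contains the lemmas behind the lower bounds, and Section~\ref{sec:proof} proves Theorem~\ref{thm:1}. Section~\ref{sec:structure} proves Theorems~\ref{thm:2} and~\ref{thm:3}.

\section{Technical overview}\label{sec:overview}

\paragraph{Hidden samples.}
The input consists of a long string $x$ and $\Theta(n/\log n)$ blocks $z_r$ of length $w=\Theta(\log n)$. A short seed $s$ selects a set $T_s$ of $w$ positions in $x$. The property states that each block equals $x_{T_s}$ plus a codeword of a fixed linear code $C$, for \emph{some} seed $s$. The seeds are not part of the input.

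Arthur names a random block, and Merlin replies with its seed and the $2w$ relevant bits. One spot check then suffices. Small lies are harmless, because each can be repaired by changing a single bit of that block.

\paragraph{Why testing is hard.}
Choose $x$ and the seeds at random. If $C$ has large dual distance, then $z_r$ looks uniform to anyone who has read only a small fraction of $x_{T_s}$. If the sets $T_s$ form a good sampler, then a tester that reads a small constant fraction of $x$ is very unlikely to read more than a small fraction of any of the hidden sets. It therefore cannot tell the input from a uniform string. A uniform string is far from the property, since the seeds are much shorter than the redundancy of $C$.

The mechanism is that of locally computable extractors in the bounded-storage model \cite{Lu04,Vad04}, and the use of dual distance in testing lower bounds goes back to \cite{BHR05}. What we add is that the seed of such an extractor is exactly what Merlin can supply, and that he can supply it only after Arthur has named the block.

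For MAPs we need a multiplicative form of indistinguishability. We show that an algorithm uncovers $t$ of the hidden sets with probability $n^{-\Omega(t)}$, and that uncovering $t$ of them changes probabilities by a factor of at most $n^{O(t)}$.

\paragraph{Why the last coins matter.}
In an $\mathsf{AM}$ proof, the event that Merlin can answer a given challenge is a DNF of width $q$. We replace each DNF by the kernels of its well-spread families of terms, of which there are only $(q/\eps)^{O(q)}$. If $x$ satisfies a kernel, then a slightly noisy copy of $x$ very likely satisfies the DNF. The noise does not depend on the challenge, so soundness applies to the noisy copy. This is a variant of DNF sparsification by approximate sunflowers \cite{Ros14,GMR13,ALWZ21}, with noise around an unknown input in place of the uniform distribution.

\section{Preliminaries}\label{sec:prelim}

We identify $\bits$ with $\F_2$, and write $|v|$ for Hamming weight, $\Delta$ for relative Hamming distance and $H$ for binary entropy. A string is \emph{$\eps$-far} from a set if its distance from the set exceeds $\eps$, and \emph{$\eps$-close} otherwise.

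The \emph{value} of a proof system on an input is Arthur's acceptance probability against the best Merlin. In a \emph{proof of $\eps$-proximity} for $\Pi$, the value is at least $2/3$ on $\Pi$ and at most $1/3$ on inputs that are $\eps$-far from $\Pi$. Its \emph{length} is the total length of Merlin's messages. An \emph{$\eps$-tester} is such a proof with the single move $\mathsf A$. It is \emph{sample-based} if its queries are uniform and independent.

We use three known results.

\begin{theorem}[{see \cite[Section 8]{HLW06}}]\label{thm:expander}
For every square $m$ there is an explicit $8$-regular graph on $m$ vertices whose non-trivial normalised eigenvalues have absolute value at most $5\sqrt2/8<0.9$.
\end{theorem}

\begin{theorem}[\cite{Hea08}]\label{thm:healy}
Let $v_1,\dots,v_h$ be a random walk with a uniform start on a regular graph whose non-trivial normalised eigenvalues have absolute value at most $\lambda$. For any functions $f_1,\dots,f_h$ from the vertices to $[0,1]$ and any $\gamma>0$,
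\[
\Pr\Big[\Big|\sum_i f_i(v_i)-\sum_i\E f_i\Big|\ge\gamma h\Big]\le 2e^{-\gamma^2(1-\lambda)h/4}.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 4]{DGL21}}]\label{thm:dgl}
Let $q\geq 2$ and $\eps>0$ be constants. A property with a $q$-query MAP of $\eps$-proximity and length $p\ge1$ has a sample-based $2\eps$-tester with $p\cdot n^{1-1/O(q^2\log^2q)}$ samples.
\end{theorem}

\section{The property}\label{sec:property}

\subsection{Definition}

Let $m$ be a sufficiently large square, and let $h$ be the least multiple of $5$ that is at least $640000\ln m$. Set
\[
w=16h,\qquad N=wm,\qquad R=\lfloor m/80\rfloor,\qquad n=N+wR,\qquad \eta=m^{-9}.
\]
Thus $w=\Theta(\log n)$, $w/20$ is an integer, and $n/82\le wR\le N/80$.

\paragraph{The sampler.}
Let $V$ be the vertex set of the graph in Theorem~\ref{thm:expander}. Identify $[N]$ with $[h]\times[16]\times V$, and $[w]$ with $[h]\times[16]$. A \emph{seed} $s$ is a walk $v_1,\dots,v_h$, given by its start and its edge labels. There are $m8^{h-1}\le2^{w/4}$ seeds. Let
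\[
T_s=\{(i,k,v_i): i\in[h],\ k\in[16]\}.
\]
For $x\in\bits^N$, we view the restriction $x_{T_s}$ as a vector in $\F_2^w$.

\begin{lemma}\label{lem:sampler}
If $S\subseteq[N]$ and $|S|\le N/40$, then $\Pr_s[\,|S\cap T_s|\ge w/20\,]\le\eta$.
\end{lemma}
\begin{proof}
Let $f_i(v)$ be the fraction of $k\in[16]$ with $(i,k,v)\in S$. Then $\sum_if_i(v_i)=|S\cap T_s|/16$, and $\sum_i\E f_i=|S|/(16m)\le h/40$. The event in question is $\sum_if_i(v_i)\ge h/20$. By Theorem~\ref{thm:healy} with $\gamma=1/40$, its probability is at most $2e^{-h/64000}\le2m^{-10}\le\eta$.
\end{proof}

\paragraph{The code.}
Let $C\subseteq\F_2^w$ be a linear code of dimension $w/2$ whose dual has minimum distance greater than $w/10$. Since $H(1/10)<1/2$, the greedy Gilbert--Varshamov construction finds one in time $2^{O(w)}=\mathrm{poly}(n)$. Any $w/10$ coordinates of a uniform codeword of $C$ are uniformly distributed.

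\begin{definition}
The property $\Pi\subseteq\bits^n$ consists of all pairs $(x,z)$, with $x\in\bits^N$ and $z=(z_1,\dots,z_R)\in(\F_2^w)^R$, such that for every $r\in[R]$ there is a seed $s$ with $z_r+x_{T_s}\in C$.
\end{definition}

There are polynomially many seeds, so $\Pi$ is decidable in polynomial time.

\begin{claim}\label{clm:far}
A uniform string is $\eps_0$-close to $\Pi$ with probability at most $2^{-n/700}$, where $\eps_0=10^{-4}$.
\end{claim}
\begin{proof}
Given $x$, each block has at most $2^{w/4}\cdot2^{w/2}$ admissible values. Hence $|\Pi|\le2^{n-wR/4}\le2^{n-n/328}$. A ball of radius $\eps_0$ has at most $2^{H(\eps_0)n}$ points, and $H(\eps_0)<0.0015<1/328-1/700$.
\end{proof}

\subsection{The proof system}

On input $(x,z)$ the parties act as follows.
\begin{enumerate}
\item Arthur sends a uniform $r\in[R]$.
\item Merlin sends a seed $s$, a vector $u\in\F_2^w$ and a codeword $c\in C$. Arthur rejects malformed messages.
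\item Arthur picks a uniform $j\in[w]$. With probability $1/2$ he checks that $(x_{T_s})_j=u_j$, and otherwise he checks that $(z_r)_j=u_j+c_j$.
\end{enumerate}

\begin{lemma}\label{lem:protocol}
This protocol makes one query and exchanges $O(\log n)$ bits. Its value is $1$ on $\Pi$, and at most $1-\Delta((x,z),\Pi)$ on every input. The same bounds on the value hold for the $\mathsf{AM}$ protocol in which Arthur performs all $2w$ checks.
\end{lemma}
\begin{proof}
On an input in $\Pi$, Merlin sends a suitable $s$, together with $u=x_{T_s}$ and $c=z_r+u$.

For a general input, let $d_r=\min_{s,c}|z_r+x_{T_s}+c|$. Changing $d_r$ bits of each $z_r$ gives an input in $\Pi$, so $\Delta((x,z),\Pi)\le\sum_rd_r/n$. Whatever Merlin answers to $r$, Arthur rejects with probability at least
\[
\frac{|x_{T_s}+u|+|z_r+u+c|}{2w}\ \ge\ \frac{d_r}{2w}.
\]
He therefore rejects with overall probability at least $\sum_rd_r/(2wR)\ge\sum_rd_r/n$. Performing all the checks can only increase this probability.
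\end{proof}

\section{Technical lemmas}\label{sec:lemmas}

For $I\subseteq[R]$, let $\mu_I$ be the following experiment. Choose a uniform $x$ and independent uniform seeds $s_1,\dots,s_R$, and write $T_r=T_{s_r}$. For $r\in I$, set $z_r=x_{T_r}+c_r$ with an independent uniform $c_r\in C$. For $r\notin I$, choose $z_r$ uniformly. The input $(x,z)$ lies in $\Pi$ under $\mu_{[R]}$, and it is uniform and independent of the seeds under $\mu_\emptyset$.

A set $S\subseteq[N]$ \emph{exposes} $r$ if $|S\cap T_r|\ge w/20$. The seeds are \emph{separated on $J\subseteq[R]$} if no $r\in J$ is exposed by $\bigcup_{r'\in J\setminus\{r\}}T_{r'}$. Separation on $J$ implies separation on every subset of $J$. Since $wR\le N/40$, Lemma~\ref{lem:sampler} and a union bound give
\begin{equation}\label{eq:sep}
\Pr[\text{the seeds are separated on }[R]]\ge1-R\eta.
\end{equation}

\subsection{Unexposed blocks look uniform}

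\begin{lemma}\label{lem:hide}
Fix seeds that are separated on $J$, and a set $S\subseteq[N]$. Suppose that $I\subseteq J$ contains every index of $J$ that $S$ exposes. Then, given these seeds, $(x_S,z)$ has the same distribution under $\mu_J$ and $\mu_I$.
\end{lemma}
\begin{proof}
By induction, it suffices to treat $I=J\setminus\{r\}$, where $S$ does not expose $r$. Let $B=S\cup\bigcup_{r'\in I}T_{r'}$, so that $|B\cap T_r|<w/10$. Condition on $x_B$ and on all blocks other than $z_r$. These have the same joint distribution in both experiments, and they are independent of $c_r$ and of the bits of $x$ outside $B$.

Under $\mu_J$, consider $z_r=x_{T_r}+c_r$. Its coordinates that correspond to $B\cap T_r$ are uniform because of $c_r$. Given $c_r$, the remaining coordinates are uniform because of $x$. Thus $z_r$ is uniform, as it is under $\mu_I$.
\end{proof}

\subsection{The domination lemma}

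\begin{lemma}\label{lem:dom}
Consider a randomised algorithm that makes at most $N/40$ queries to $x$ and any number of queries to $z$. For every integer $t\ge1$,
\[
\Pr_{\mu_{[R]}}[\text{it accepts and the seeds are separated on }[R]]\ \le\ 2^{w(t-1)}\Pr_{\mu_\emptyset}[\text{it accepts}]+(R\eta)^t.
\]
\end{lemma}
\begin{proof}
By averaging we may assume that the algorithm is a decision tree. For a node $\nu$, let $S(\nu)$ be the set of positions of $x$ queried strictly before $\nu$. Whether $\nu$ is reached depends only on $(x_{S(\nu)},z)$.

\emph{Runs that expose fewer than $t$ indices.} Fix seeds separated on $[R]$, and an accepting leaf $\nu$ such that the set $I$ of indices exposed by $S(\nu)$ has size less than $t$. By Lemma~\ref{lem:hide}, the leaf is equally likely under $\mu_{[R]}$ and $\mu_I$. Given the seeds, no input has probability more than $2^{w|I|}2^{-n}$ under $\mu_I$. Hence the leaf is at most $2^{w(t-1)}$ times as likely as under $\mu_\emptyset$. Summing over these leaves and averaging over the seeds gives the first term.

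\emph{Runs that expose at least $t$ indices.} Fix distinct indices $r_1,\dots,r_t$, and let $J_i=\{r_1,\dots,r_i\}$. Let $E_i$ be the event that the seeds are separated on $J_i$ and that the run exposes $r_1,\dots,r_i$ at non-decreasing times. Put $p_i=\Pr_{\mu_{J_i}}[E_i]$, so $p_0=1$.

Given the seeds, $E_i$ is a disjoint union of events of the form ``the run reaches $\nu$'', where the query at $\nu$ is the one that exposes $r_i$. For such a node, $S(\nu)$ does not expose $r_i$. Lemma~\ref{lem:hide} therefore gives $p_i=\Pr_{\mu_{J_{i-1}}}[E_i]$.

Under $\mu_{J_{i-1}}$, the seed $s_{r_i}$ is independent of the input and the other seeds, which determine both the queries and the event $E_{i-1}$. The event $E_i$ requires $E_{i-1}$, and it requires the queries to expose $r_i$. By Lemma~\ref{lem:sampler}, $p_i\le\eta p_{i-1}$. Hence $p_t\le\eta^t$.

Now order all exposed indices by time of exposure, breaking ties by value. Let $F$ be the event that the seeds are separated on $[R]$ and that the first $t$ exposed indices are $r_1,\dots,r_t$, in this order. Given the seeds, $F$ is again a disjoint union over nodes $\nu$ whose query exposes $r_t$. For these nodes, every index exposed by $S(\nu)$ lies in $J_{t-1}$. By Lemma~\ref{lem:hide},
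\[
\Pr_{\mu_{[R]}}[F]=\Pr_{\mu_{J_{t-1}}}[F]\le\Pr_{\mu_{J_{t-1}}}[E_t]=p_t\le\eta^t.
\]
A union bound over at most $R^t$ sequences gives the second term.
\end{proof}

\subsection{Quantum queries}

The next lemma is a hybrid argument in the style of \cite{BBBV97}, carried out in the Fourier basis as in \cite{Zha19}.

\begin{lemma}\label{lem:quantum}
Consider a quantum algorithm that is given $y\in\F_2^w$ and makes $D\le N/40$ queries to a uniform $x\in\bits^N$. In the first experiment $y$ is uniform. In the second, $y=x_{T_s}+c$ for a uniform seed $s$ and a uniform $c\in C$. The two acceptance probabilities differ by at most $4D^2\sqrt\eta$.
\end{lemma}
\begin{proof}
Draw an independent seed in the first experiment too. In both experiments the pair $(s,y)$ is then uniform. Given this pair, $x$ is uniform on $\bits^N$ in the first experiment and on $\{x:x_{T_s}+y\in C\}$ in the second. Fix $(s,y)$, and let $\|\cdot\|_0$ and $\|\cdot\|_1$ be the corresponding $L_2$ norms on vector-valued functions of $x$.

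Write $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$, and call $S$ \emph{light} if $|S\cap T_s|\le w/20$. The symmetric difference of two distinct light sets either has an element outside $T_s$, or is a non-empty subset of $T_s$ too small to be the support of a dual codeword. So the characters of light sets are orthonormal in both experiments, and the two norms agree on their span.

The state after $k$ queries has the form $\psi_k(x)=\sum_{|S|\le k}\chi_S(x)\phi_{k,S}$, where $\sum_S\|\phi_{k,S}\|^2=1$ and the vectors $\phi_{k,S}$ do not depend on $s$. We have $\psi_k=W_k\psi_{k-1}$, where $W_k$ is unitary for each $x$ and changes each set $S$ by at most one element.

Let $G$ delete all terms with $|S\cap T_s|\ge w/20$, and put $b_k=\|(1-G)\psi_k\|_0$. By Lemma~\ref{lem:sampler}, $\E_s b_k^2\le\eta$. Define a truncated evolution by
\[
\psi'_0=\psi_0,\qquad\psi'_k=GW_k\psi'_{k-1},\qquad e_k=\|(1-G)W_k\psi'_{k-1}\|_0.
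\]
All the sets in $W_k\psi'_{k-1}$ are light, so the part discarded at step $k$ has norm $e_k$ in both experiments. Therefore $\|\psi_D-\psi'_D\|\le\sum_ke_k$ in both norms.

In the first experiment $G$ is an orthogonal projection. Consequently
\[
\|\psi_k-\psi'_k\|_0\le b_k+\|\psi_{k-1}-\psi'_{k-1}\|_0
\quad\text{and}\quad
e_k\le b_k+\|\psi_{k-1}-\psi'_{k-1}\|_0.
\]
By induction $e_k\le b_1+\dots+b_k$, and so $\E_s\sum_ke_k\le D^2\sqrt\eta$.

Let $P$ be the projector onto the accepting states. All the sets in $P\psi'_D$ are light, so its two norms agree. Thus $\|P\psi_D\|_0$ and $\|P\psi_D\|_1$ differ by at most $2\sum_ke_k$. Both are at most $1$, so their squares differ by at most $4\sum_ke_k$. Averaging over $(s,y)$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:proof}

\begin{theorem}[Theorem~\ref{thm:1}, restated]\label{thm:main}
Let $\Pi$ be the property of Section~\ref{sec:property}, for any sufficiently large square $m$.
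\begin{enumerate}
\item $\Pi$ has a one-query $\mathsf{AMA}$ protocol with $O(\log n)$ communication, whose value is $1$ on $\Pi$ and at most $1-\eps$ on inputs that are $\eps$-far from $\Pi$. For every $\eps>0$, it has an $\mathsf{AMA}$ proof of $\eps$-proximity with $O(1/\eps)$ queries, and an $\mathsf{AM}$ proof of $\eps$-proximity with $O(\log(n)/\eps)$ queries. Both exchange $O(\log(n)/\eps)$ bits.
\item Every classical or quantum $\eps_0$-tester for $\Pi$ makes more than $n/82$ queries.
\item Every MAP of $\eps_0$-proximity for $\Pi$, with length $p$ and $q$ queries, has $(p+1)q=\Omega(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Item 1.} The first assertion is Lemma~\ref{lem:protocol}. Run either protocol of that lemma $\lceil2/\eps\rceil$ times in parallel, accepting if all runs accept. Once the challenges and Merlin's answers are fixed, the checks are independent. So the value on an $\eps$-far input is at most $(1-\eps)^{2/\eps}<1/3$.

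\emph{Item 2.} Consider a quantum algorithm with at most $n/82\le N/80$ queries, and fix $r\in[R]$. We turn it into an algorithm of the kind in Lemma~\ref{lem:quantum}. Given $y$, choose seeds and codewords for all $r'<r$, and compute the blocks $z_{r'}$ using at most $wR\le N/80$ queries to $x$. Set $z_r=y$, choose the remaining blocks uniformly, and run the given algorithm.

The two experiments of Lemma~\ref{lem:quantum} now produce $\mu_{[r-1]}$ and $\mu_{[r]}$. Summing over $r$, the acceptance probabilities under $\mu_\emptyset$ and $\mu_{[R]}$ differ by at most
\[
4RN^2\sqrt\eta=O(w^2m^{-3/2})=o(1).
\]
For an $\eps_0$-tester they would differ by at least $1/3-o(1)$, by Claim~\ref{clm:far}.

\emph{Item 3.} Let $K$ be a constant with $w\le K\log_2m$, and put $\xi=2^{-(K+1)(p+2)}$. Run the verifier $k=O(p+1)$ times on the same proof and take the majority, choosing $k$ so that the error is below $\xi/2$. If $kq>N/40$ we are done, so assume otherwise.

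By completeness and \eqref{eq:sep}, some fixed proof has the following property: under $\mu_{[R]}$, with probability at least $2^{-p-1}$, the amplified verifier accepts it and the seeds are separated on $[R]$. Apply Lemma~\ref{lem:dom} to the verifier with this proof and with $t=\lceil(p+2)/\log_2m\rceil$. We have
\[
(R\eta)^t\le m^{-t}\le2^{-p-2}\quad\text{and}\quad w(t-1)\le K(p+2).
\]
It follows that the verifier accepts this proof on a uniform input with probability at least $\xi$.

By soundness and Claim~\ref{clm:far}, the same probability is less than $\xi/2+2^{-n/700}$. Hence $2^{-n/700}>\xi/2$, which means that $p+1=\Omega(n)$. Since $q\ge1$, the bound follows.
\end{proof}

The logarithmic communication is necessary, by a standard emulation (cf.\ \cite{GR18}).

\begin{claim}\label{clm:emulate}
A $q$-query $\mathsf{AMA}$ proof of $\eps$-proximity with length $p$ yields an $\eps$-tester with $O(2^p(p+1)q)$ queries.
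\end{claim}
\begin{proof}
Sample a large constant number of challenges. For each of them and each of the $2^p$ answers, estimate the acceptance probability to within $1/20$ using $O(p+1)$ runs of the final check. With probability at least $0.9$ all estimates are accurate. Take the best estimate for each challenge, and accept if the average of these exceeds $1/2$.
\end{proof}

\section{Structural theorems}\label{sec:structure}

\subsection{Sparsifying a DNF under noise}

A \emph{term} is a consistent set of literals. For $x\in\bits^n$, let $\tilde x$ be obtained by flipping each bit of $x$ independently with probability $\theta$.

\begin{lemma}\label{lem:dnf}
Let $\varphi$ be a DNF of width at most $q$, where $q\ge1$. Let $0<\theta\le1/(100q)$ and $\kappa=100q^2/\theta$. There is a DNF $\varphi^*$ of width at most $q$, with at most $2\kappa^q$ terms, such that for every $x$:
\begin{enumerate}
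\item if $\varphi(x)=1$, then $\varphi^*(x)=1$;
\item if $\varphi^*(x)=1$, then $\Pr[\varphi(\tilde x)=1]\ge0.98$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a term $K$ a \emph{kernel} if there is a distribution on the terms $T\supseteq K$ of $\varphi$ such that
\begin{equation}\label{eq:spread}
\Pr[L\subseteq T]\le\Big(\frac{q-|K|}{\kappa}\Big)^{|L|}
\end{equation}
for every non-empty set $L$ of literals disjoint from $K$. Let $\varphi^*$ be the disjunction of the inclusion-minimal kernels. Every term of $\varphi$ is a kernel, which gives item 1.

\emph{Size.} Suppose that there are more than $\kappa^k$ minimal kernels of size $k$. Choose an inclusion-maximal set $K$ that is contained in more than $\kappa^{k-|K|}$ of them. The empty set qualifies, so $K$ exists, and necessarily $|K|<k$. Let $K'$ be uniform among the minimal kernels of size $k$ that contain $K$. By maximality, $\Pr[L\subseteq K']\le\kappa^{-|L|}$ for every $L$ disjoint from $K$. Draw $T$ from the distribution associated with $K'$. Splitting according to $L'=L\cap K'$,
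\[
\Pr[L\subseteq T]\le\sum_{L'\subseteq L}\kappa^{-|L'|}\Big(\frac{q-k}{\kappa}\Big)^{|L|-|L'|}=\Big(\frac{q-k+1}{\kappa}\Big)^{|L|}\le\Big(\frac{q-|K|}{\kappa}\Big)^{|L|}.
\]
So $K$ is a kernel, contradicting the minimality of the kernels that contain it. Therefore $\varphi^*$ has at most $\sum_{k\le q}\kappa^k\le2\kappa^q$ terms.

\emph{Item 2.} Let $x$ satisfy a kernel $K$. Then $\tilde x$ satisfies $K$ with probability at least $1-q\theta\ge0.99$. For $T$ drawn as in \eqref{eq:spread}, let $A_T$ be the event that $\tilde x$ satisfies $T\setminus K$. Define
\[
Z=\E_T\big[\mathbf 1_{A_T}/\Pr[A_T]\big],
\]
so that $\E Z=1$. Every literal holds at $\tilde x$ with probability at least $\theta$. Hence, for independent $T$ and $T'$,
\[
\E Z^2\le\E_{T,T'}\,\theta^{-|(T\cap T')\setminus K|}\le\E_T\sum_{L\subseteq T\setminus K}\theta^{-|L|}\Pr_{T'}[L\subseteq T']\le\Big(1+\frac q{\theta\kappa}\Big)^q\le e^{0.01}.
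\]
By Cauchy--Schwarz, $\Pr[Z>0]\ge e^{-0.01}>0.99$. If $Z>0$ and $\tilde x$ satisfies $K$, then $\varphi(\tilde x)=1$.
\end{proof}

\subsection{From AM proofs to testers}

We state the result for partial testers \cite{FGL14}, as the next subsection needs this form. Theorem~\ref{thm:2} is the case $\Pi'=\Pi$.

\begin{theorem}\label{thm:am}
Let $\Pi'\subseteq\Pi\subseteq\bits^n$ and $0<\eps\le1/2$. Suppose that a $q$-query $\mathsf{AM}$ protocol has value at least $2/3$ on $\Pi'$, and at most $1/3$ on inputs that are $\eps$-far from $\Pi$. Then a non-adaptive algorithm with $O\big(q(10^4q^3/\eps)^q\big)$ queries accepts inputs in $\Pi'$ and rejects inputs that are $2\eps$-far from $\Pi$, with probability at least $2/3$.
\end{theorem}
\begin{proof}
For each challenge $r$, let $\varphi_r(x)=1$ if some answer makes Arthur accept $x$. This is a disjunction of decision trees of depth at most $q$, and hence a DNF of width at most $q$. The value of the protocol on $x$ is $\Pr_r[\varphi_r(x)=1]$. Apply Lemma~\ref{lem:dnf} to each $\varphi_r$ with $\theta=\eps/(100q)$, so that $\kappa=10^4q^3/\eps$.

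If $x\in\Pi'$, then $\Pr_r[\varphi^*_r(x)=1]\ge2/3$. Now let $x$ be $2\eps$-far from $\Pi$. By Markov's inequality, $\Delta(x,\tilde x)\le\eps$ with probability at least $0.99$, and in that case $\tilde x$ is $\eps$-far from $\Pi$. The noise is independent of $r$, so
\[
0.98\cdot\Pr_r[\varphi^*_r(x)=1]\ \le\ \Pr_{r,\tilde x}[\varphi_r(\tilde x)=1]\ \le\ 1/3+0.01.
\]
Thus $\Pr_r[\varphi^*_r(x)=1]<0.36$.

The algorithm samples a constant number of challenges, evaluates each $\varphi^*_r$ by reading its at most $2q\kappa^q$ variables, and takes the majority.
\end{proof}

\subsection{All orders of moves}

\begin{theorem}[Theorem~\ref{thm:3}, restated]\label{thm:dich}
Fix an order of moves $\sigma\in\{\mathsf A,\mathsf M\}^*$.
\begin{enumerate}
\item Suppose that $\mathsf{AMA}$ is not a subsequence of $\sigma$. For all constants $q$ and $\eps$ there is $\gamma>0$ such that every property with a $q$-query proof of $\eps$-proximity, of order $\sigma$ and length $p$, has a sample-based $4\eps$-tester with $O((p+1)n^{1-\gamma})$ samples.
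\item Suppose that $\mathsf{AMA}$ is a subsequence of $\sigma$. Then some property has, for every constant $\eps$, a constant-query proof of $\eps$-proximity of order $\sigma$ and length $O(\log n)$, while every $\eps_0$-tester for it makes $\Omega(n)$ queries.
\end{enumerate}
\end{theorem}
\begin{proof}
Item 2 is Theorem~\ref{thm:main}, with the extra moves left empty.

For item 1, merge consecutive moves by the same player and add empty moves, so that $\sigma=\mathsf{MAM}$. Let $\Pi$ be the property. For each first message $\pi$, the remaining moves form an $\mathsf{AM}$ protocol whose value is at most $1/3$ on inputs that are $\eps$-far from $\Pi$. Let $\Pi_\pi$ be the set of inputs in $\Pi$ on which its value is at least $2/3$. By completeness, the sets $\Pi_\pi$ cover $\Pi$.

Apply Theorem~\ref{thm:am} to each pair $\Pi_\pi\subseteq\Pi$. Running the resulting algorithm for the proof $\pi$ gives a MAP of $2\eps$-proximity for $\Pi$, with length at most $p$ and a constant number of queries. Theorem~\ref{thm:dgl} turns this MAP into the required tester.
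\end{proof}

\end{document}
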